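\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmnono}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\NN{\mathbb N}
\newcommand\mm{\mathfrak m}
\newcommand\cc{\mathfrak c}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\ehk{e_{\rm HK}}
\newcommand\Gr{{\rm Gr}}
\newcommand\IC{{\rm IC}}
\newcommand\GL{{\rm GL}}
\newcommand\SL{{\rm SL}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\Perv{Perv}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ch{ch}

\begin{document}

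\title[Limit Hilbert--Kunz multiplicities]
{Limit Hilbert--Kunz multiplicities of determinantal rings and of cones over flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open problem whether the Hilbert--Kunz multiplicities of the reductions modulo $p$ of a singularity converge as $p\to\infty$. We prove that they do for all generic determinantal rings, and for the cones over all flag varieties with any polarization. In both cases the limit is rational and the error is $O(1/p)$.

The second result holds more generally for invariant ideals of normal horospherical cones. The proofs describe the Frobenius power of an ideal purely in terms of the category of representations of a semisimple group, and compare different primes by means of perverse sheaves on the affine Grassmannian.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a finitely generated graded $\ZZ$-algebra, with fibres $R_p:=R\otimes\bar{\mathbb F}_p$ of dimension $d$, and let $I$ be a homogeneous ideal which has finite colength in the fibres. The Hilbert--Kunz multiplicity
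$$
\ehk(I,R_p):=\lim_{q=p^e\to\infty}\frac{\ell(R_p/I^{[q]}R_p)}{q^d}
$$
exists by Monsky \cite{mon}. It depends on $p$ already for diagonal hypersurfaces \cite{hm}. To obtain an invariant in characteristic zero, one asks whether it \emph{converges as $p\to\infty$} (cf. \cite{gm,blm,tri2}).

The answer is known to be affirmative for graded domains of dimension two \cite{tri1} and for diagonal hypersurfaces \cite{gm}. For toric rings, which include the rings defined by the $2\times2$ minors of a generic matrix, the multiplicity is independent of $p$ \cite{wat}. Among homogeneous varieties, the quadrics are covered by \cite{gm} and the full flag varieties in their anti-canonical embedding by \cite{ft}. For Grassmannians of $2$-planes, the Frobenius push-forward is decomposed in \cite{rsv}. These results rest on explicit computations, which appear to be out of reach for larger minors or for general Grassmannians.

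We prove convergence for both of these classical families, without computing the individual multiplicities.

\begin{thmnono}[determinantal rings]
Let $1\le r<m\le n$, let $R$ be the quotient of the polynomial ring in the entries of an $m\times n$ matrix by the minors of size $r+1$, and let $\mm$ be its irrelevant ideal. There is a rational number $e_\infty$ such that
$$\ehk(\mm,R_p)=e_\infty+O(1/p).$$
\end{thmnono}

\begin{thmnono}[cones over flag varieties]
Let $G$ be a split, simply connected, semisimple group over $\ZZ$. There is a rational number $e_\infty$ such that $\ehk(I,R_p)=e_\infty+O(1/p)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $R$ is the section ring of an ample line bundle on a flag variety $G/P$, and $I$ is the irrelevant ideal;
\item[(b)] more generally, $R$ is the ring of a horospherical cone for $G$ and $I$ is an invariant ideal of finite colength (cf. Definition \ref{def:horo}).
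\end{enumerate}
\end{thmnono}

These theorems \emph{do not settle the problem for arbitrary rings}, since the group action is essential to the method. Nor do they give closed formulas for the limits.

The proofs have three steps. By a standard estimate, it is enough to study the colength of the first Frobenius power $I^{[p]}$. Next, and this is the main observation, in both families $I^{[p]}$ is a \emph{trace}: the sum of the images of \emph{all} equivariant maps from certain modules $N\otimes V^{(1)}$, where $V^{(1)}$ is a Frobenius twist. The multiplication of the ring can therefore be forgotten. Finally, only a bounded number of alcoves is involved. The Finkelberg--Mirkovi\'c equivalence \cite{fm}, proved by Bezrukavnikov and Riche in the preprint \cite{br}, then shows that these traces are the reductions modulo $p$ of finitely many perverse sheaves with rational coefficients.

The equivalence of \cite{br} is the one deep result that we use, and it is stated as Theorem \ref{thm:fm}. The principle that modular representation theory stabilizes for large $p$ goes back to \cite{ajs}, and the idea of deducing such statements from sheaves with integral coefficients is that of \cite{fie}.

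Section \ref{sct:comp} sets up the comparison of different primes, and Sections \ref{sct:horo} and \ref{sct:det} apply it. The appendices contain the estimate mentioned above and the background on representations. In what follows $k:=\bar{\mathbb F}_p$, the prime $p$ is sufficiently large, and the constants implicit in $O(\cdot)$ do not depend on $p$.

\section{The general comparison principle}\label{sct:comp}

Let $G$ be split, simply connected and semisimple, with weight lattice $X$, Weyl group $W$, and half-sum of positive roots $\rho$. For a dominant weight $\mu$, we denote by $\nabla(\mu)$ the induced module $H^0(\mu)$ over $k$, and by $L(\mu)$ its simple socle (cf. \cite{jan}). One has $\dim\nabla(\mu)=D(\mu)$, where $D$ is Weyl's polynomial.

The extended affine Weyl group $W_{\rm ext}:=X\rtimes W$ acts on $X$ by
$$(t_\nu v)\bullet\lambda:=v(\lambda+\rho)-\rho+p\nu.$$
Let $W^+\subset W_{\rm ext}$ be the set of those $w$ for which $w\bullet0$ is dominant. It does not depend on $p\gg0$. The weights in the fundamental alcove form the set
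$$C_p:=\{\lambda\in X\mid 0<\langle\lambda+\rho,\alpha^\vee\rangle<p\ \text{ for all }\alpha>0\}.$$
Let $\Rep_p$ be the category of finite dimensional $G_k$-modules whose composition factors are of the form $L(w\bullet0)$, with $w\in W^+$.

\begin{definition}
For $G_k$-modules $N,M$, the \emph{trace} $\tr(N,M)\subset M$ is the sum of the images of all the equivariant homomorphisms $N\to M$.

For a finite set $F\subset W^+$, let $\Rep_{p,F}\subset\Rep_p$ consist of the modules whose composition factors are labelled by $F$. We denote by $\tau_F(M)$ the largest submodule of $M$ which belongs to $\Rep_{p,F}$. For $w\in F$, we denote by $E_F(w)$ the injective hull of $L(w\bullet0)$ in $\Rep_{p,F}$.
\end{definition}

Appendix \ref{sct:rep} associates to every Iwahori-constructible perverse sheaf $\cA\in\Perv(\QQ)$ on the affine Grassmannian a module $\cA_p\in\Rep_p$, well defined up to isomorphism for $p\gg0$.

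\begin{definition}
A family of modules $M_p\in\Rep_p$, indexed by the large primes, is \emph{uniform} if there is a single $\cA\in\Perv(\QQ)$ such that $M_p\cong\cA_p$ for all $p\gg0$.
\end{definition}

\begin{lemma}\label{lm:unif}
The following families are uniform:
\begin{enumerate}
\item[(i)] $L(w\bullet0)$, $\nabla(w\bullet0)$ and $E_F(w)$, for fixed $w$ and $F$;
\item[(ii)] $M_p\oplus N_p$ and $M_p\otimes\nabla(\omega)^{(1)}$, for $M_p,N_p$ uniform and a fixed dominant weight $\omega$;
\item[(iii)] $M_p\big/\big(\tr(N_p,M_p)+\tau_F(M_p)\big)$, for $M_p,N_p$ uniform and a fixed finite set $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (ii) and the first two cases of (i) are contained in Lemma \ref{lm:red}. We use the other parts of that lemma for the remaining cases.

The Iwahori-constructible perverse sheaves on a finite closed union of orbits form a category with enough injectives \cite[\S3.2--3.3]{bgs}. Take such a union containing the orbits labelled by $F$. In the injective hull of $\IC_w$, let $\mathcal E$ be the largest subobject whose composition factors are labelled by $F$. It is the injective hull of $\IC_w$ in the corresponding Serre subcategory, so
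$$
\dim\Hom(\IC_v,\mathcal E)=\delta_{vw},\qquad \Ext^1(\IC_v,\mathcal E)=0,\qquad\text{for all }v\in F.
$$
For $p\gg0$, the composition factors of $\mathcal E_p$ are labelled by $F$, and $\mathcal E_p$ satisfies the same finitely many conditions. These characterize $E_F(w)$.

For (iii), write $M_p=\cA_p$ and $N_p=\cB_p$. A basis $f_1,\dots,f_b$ of $\Hom(\cB,\cA)$ reduces to a basis of $\Hom(N_p,M_p)$. Hence the image $\mathcal T$ of $(f_i):\cB^{\oplus b}\to\cA$ reduces to $\tr(N_p,M_p)$.

Let $\cA'\subset\cA$ be the largest subobject with composition factors labelled by $F$. Then $\Hom(\IC_v,\cA/\cA')=0$ for $v\in F$. Both properties persist after reduction, so $\cA'_p=\tau_F(M_p)$. The family in (iii) is therefore the reduction of the cokernel of $\mathcal T\oplus\cA'\to\cA$.
\end{proof}

To pass from the weights $w\bullet0$ to the other weights in their alcoves, we use the translation functors $T_\lambda$, for $\lambda\in C_p$ (cf. Lemma \ref{lm:transl}). On each linkage class, $T_\lambda$ is an equivalence. Within a class, it therefore preserves traces, largest submodules with prescribed composition factors, and injective hulls in Serre subcategories.

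\begin{proposition}\label{prop:comp}
Let $(M_p)$ be a uniform family. There are integers $c_v$, $v\in W^+$, independent of $p$ and almost all zero, such that for all $p\gg0$ and \emph{all} $\lambda\in C_p$:
$$
\ch T_\lambda M_p=\sum_vc_v\ch\nabla(v\bullet\lambda),\qquad
\dim T_\lambda M_p=\sum_vc_v\,D(v\bullet\lambda).
$$
In particular, the dimension is a fixed polynomial in $(\lambda,p)$ with rational coefficients.
\end{proposition}

\begin{proof}
Write $M_p=\cA_p$. The costandard sheaves $\nabla_v$ form a basis of the Grothendieck group of $\Perv(\QQ)$, so $[\cA]=\sum c_v[\nabla_v]$. This equality follows from finitely many short exact sequences, which remain exact after reduction. Thus $[M_p]=\sum c_v[\nabla(v\bullet0)]$ for $p\gg0$. Now apply the exact functor $T_\lambda$.
\end{proof}

\section{Horospherical cones}\label{sct:horo}

\begin{definition}\label{def:horo}
Let $\Sigma\subset\mathbb R^s$, $s\ge1$, be a strictly convex rational polyhedral cone of dimension $s$, and let $\Gamma:=\Sigma\cap\ZZ^s$. Let $\pi:\ZZ^s\to X$ be a linear map which sends $\Gamma$ to dominant weights. The ring of the associated \emph{horospherical cone} is
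$$
R:=\bigoplus_{u\in\Gamma}R(u),\qquad R(u):=H^0\big((G/B)_\ZZ,\mathcal L(\pi u)\big),
$$
with the multiplication of sections. An \emph{invariant ideal} is an ideal generated by finitely many summands $R(u_1),\dots,R(u_t)$, with $u_i\neq0$.
\end{definition}

By Kempf's vanishing theorem, $R(u)\otimes k=\nabla(\pi u)$. The multiplication maps $\nabla(\mu)\otimes\nabla(\mu')\to\nabla(\mu+\mu')$ are surjective in every characteristic \cite[II.14.20]{jan}, so $R$ is finitely generated. A linear form which is positive on $\Sigma\setminus\{0\}$ makes it positively graded. Its geometric fibres are domains of dimension
$$d=s+e,\qquad e:=\#\{\alpha>0\mid\alpha^\vee\circ\pi\neq0\},$$
since $e$ is the degree of the polynomial $D(\pi u)$.

We fix an invariant ideal $I$ as above, and put $\omega_i:=\pi u_i$.

\begin{lemma}\label{lm:horo}
For $u\in\Gamma$, let $\mu:=\pi u$ and $J:=\{i\mid u/p\in u_i+\Sigma\}$. The component of degree $u$ of $I^{[p]}R_p$ equals
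$$
\tr\Big(\bigoplus_{i\in J}\nabla(\mu-p\omega_i)\otimes\nabla(\omega_i)^{(1)},\;\nabla(\mu)\Big).
$$
\end{lemma}

\begin{proof}
By definition, this component is the sum of the images of the equivariant maps
$$
\nabla(\mu-p\omega_i)\otimes\nabla(\omega_i)^{(1)}\to\nabla(\mu),\qquad f\otimes g\mapsto fg^p,\qquad i\in J.
$$
They are non-zero because $R_p$ is a domain. For any module $N$, Frobenius reciprocity embeds $\Hom_G(N,\nabla(\mu))$ into the dual of the weight space $N_\mu$. For the tensor product above, this weight space is a line. Hence every equivariant map is a multiple of the displayed one.
\end{proof}

\begin{theorem}\label{thm:horo}
Assume that $I$ has finite colength in $R\otimes\QQ$. Then $\ehk(I,R_p)=e_\infty+O(1/p)$, with $e_\infty\in\QQ$.
\end{theorem}

\begin{proof}
Let $y_1,\dots,y_g$ be homogeneous generators of $R$ of positive degree. There is $a\ge1$ such that $y_j^a\in IR_p$ for all $j$ and all $p\gg0$, and then $y_j^{ap}\in I^{[p]}R_p$. So there is an $s$-dimensional rational polytope $\Pi\subset\Sigma$, independent of $p$, such that $R_p/I^{[p]}R_p$ vanishes in the degrees $u\notin p\Pi$.

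We cut $\Pi$ by the hyperplanes spanned by the facets of the cones $u_i+\Sigma$, and by the hyperplanes $\langle\pi z,\alpha^\vee\rangle=b$, for $b\in\ZZ$ and $\alpha^\vee\circ\pi\ne0$. This yields finitely many open rational polytopes $\cc$. Fix one of them. The set $J$ of Lemma \ref{lm:horo} and the integers $n_\alpha:=\lfloor\langle\pi z,\alpha^\vee\rangle\rfloor$, $\alpha>0$, are constant for $z=u/p\in\cc$.

We say that a lattice point $u\in p\cc$ is \emph{good} if
$$
n_\alpha p<\langle\pi u+\rho,\alpha^\vee\rangle<(n_\alpha+1)p\qquad\text{for all }\alpha>0.
$$
For $p\gg0$, this is automatic when $\alpha^\vee\circ\pi=0$. For the other roots, it can fail only within a bounded distance from the boundary of $p\cc$. The integers $n_\alpha$ determine an alcove. Hence there is $w\in W^+$, independent of $u$ and $p$, such that for every good $u$,
$$\pi u=w\bullet\lambda\quad\text{with }\lambda\in C_p.$$

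\smallskip\noindent\textit{Claim 1.}\quad
There is a polynomial $\Phi_\cc$ with rational coefficients such that, for $p\gg0$ and every good $u$, the component of degree $u$ of $R_p/I^{[p]}R_p$ has dimension $\Phi_\cc(u,p)$.

For $i\in J$, put $w_i:=t_{-\omega_i}w$. The weight $w_i\bullet\lambda=\pi(u-pu_i)$ is dominant, so $w_i\in W^+$. By Lemma \ref{lm:unif}, the family
$$
M_p:=\nabla(w\bullet0)\Big/\tr\Big(\bigoplus_{i\in J}\nabla(w_i\bullet0)\otimes\nabla(\omega_i)^{(1)},\;\nabla(w\bullet0)\Big)
$$
is uniform. Both arguments of the trace lie in the linkage class of $w\bullet0$. By Lemmas \ref{lm:transl} and \ref{lm:horo}, the component of degree $u$ is isomorphic to $T_\lambda M_p$. The claim follows from Proposition \ref{prop:comp}, because $\lambda=w^{-1}\bullet\pi u$ is an affine function of $(u,p)$.

\smallskip\noindent\textit{Claim 2.}\quad
The total degree of $\Phi_\cc$ is at most $e$.

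For good $u$ we have $0\le\Phi_\cc(u,p)\le D(\pi u)=O(p^e)$. Every $z\in\cc$ is a limit of points $u/p$, with $u$ good and $p\to\infty$. If the degree exceeded $e$, the leading form of $\Phi_\cc$ would vanish on $\cc\times\{1\}$, hence identically. This is absurd.

\smallskip
Let $\varphi_\cc$ be the homogeneous part of degree $e$ of $\Phi_\cc$. There are $O(p^{s-1})$ lattice points in $p\Pi$ which are not good for any $\cc$, and each contributes $O(p^e)$ to the length. The good points give Riemann sums, so
$$
\frac{\ell(R_p/I^{[p]}R_p)}{p^{d}}=\sum_\cc\int_\cc\varphi_\cc(z,1)\,dz+O(1/p).
$$
The integral of a rational polynomial over a rational polytope is rational. We conclude by Proposition \ref{prop:first}.
\end{proof}

\begin{example}
(i) Take $s=1$, and let $\pi(1)$ be the weight of an ample line bundle on $G/P$. Then $R$ is its section ring and $R(1)$ generates the irrelevant ideal. This covers the Pl\"ucker rings of all Grassmannians, and the cones over the spinor varieties, the Lagrangian Grassmannians and the exceptional homogeneous spaces.

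(ii) If $\Sigma$ is the face of the dominant chamber determined by $P$, then $R$ is the Cox ring of $G/P$. If $\pi=0$, one recovers the normal toric rings.
\end{example}

\section{Determinantal rings}\label{sct:det}

We fix $1\le r<m\le n$. Let $V:=k^n$, let $S:=\Sym(k^m\otimes V)=k[x_{ij}]$ with irrelevant ideal $\mathfrak n$, and let $I_{r+1}\subset S$ be generated by the minors of size $r+1$. The determinantal ring $R$ is flat over $\ZZ$, and $R_p=S/I_{r+1}$ is a domain of dimension $d=r(m+n-r)$ (cf. \cite{bv}).

In contrast with the previous section, $R_p$ is in general not a direct sum of induced modules. We work instead with the injective summands of $S$.

\subsection{The two ideals as functors}
We let $\GL_n$ act on $S$ through $V$. The simple polynomial $\GL_n$-modules $L(\mu)$ are indexed by the partitions $\mu$ with at most $n$ parts. Let $E(\mu)$ be the injective hull of $L(\mu)$ among polynomial modules. For a polynomial module $M$, let $\dim_mM$ be the sum of the dimensions of its weight spaces $M_\beta$ with $\beta_{m+1}=\dots=\beta_n=0$. We need three standard facts.
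\begin{enumerate}
\item[(a)] For $\beta\in\NN^n$, the module $\Sym^{\beta_1}V\otimes\dots\otimes\Sym^{\beta_n}V$ represents the exact functor $M\mapsto(M_\beta)^*$ on polynomial modules (cf. \cite[Ch.~II.A]{jan}). Therefore
$$S\cong\bigoplus_\mu E(\mu)^{\oplus\dim_mL(\mu)}.$$
\item[(b)] The module $R_p$ has a filtration whose factors are the $\nabla(\mu)$, for $\mu$ with at most $r$ parts, each occurring $\dim_m\nabla(\mu)$ times (the Cauchy filtration, cf. \cite{abw}, \cite[Ch.~11]{bv}).
\item[(c)] A rational $\GL_n$-module whose composition factors are polynomial is itself polynomial \cite[II.A.3]{jan}. Hence restriction identifies the polynomial modules of a given degree with a Serre subcategory of the $\SL_n$-modules.
\end{enumerate}

For a polynomial module $M$, we define two submodules:
\begin{itemize}
\item $\sigma(M):=\sum_{\mu}\tr\big(E(\mu)\otimes V^{(1)},M\big)$;
\item $\tau(M)$, the largest submodule all of whose composition factors $L(\mu)$ satisfy $\mu_{r+1}>0$.
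\end{itemize}
Both constructions commute with direct sums.

\begin{lemma}\label{lm:det}
One has $\sigma(S)=\mathfrak n^{[p]}$ and $\tau(S)=I_{r+1}$. Consequently
\begin{equation}\label{eq:sum}
\ell(R_p/\mm^{[p]}R_p)=\sum_\mu\dim_mL(\mu)\cdot\dim\bar E(\mu),
\qquad
\bar E(\mu):=\frac{E(\mu)}{\sigma(E(\mu))+\tau(E(\mu))}.
\end{equation}
\end{lemma}

\begin{proof}
The ideal $\mathfrak n^{[p]}$ is the image of $S\otimes(k^m\otimes V)^{(1)}\to S$, so it is contained in $\sigma(S)$ by (a).

Conversely, we regard $S$ as a subring of the ring of functions on $n\times n$ matrices, on which $\GL_n$ acts by right translation. An equivariant map $\phi:N\to S$ satisfies $\phi(v)(g)=\phi(gv)(1)$, so its image consists of matrix coefficients of $N$. For $N=E(\mu)\otimes V^{(1)}$, these are sums of products of a polynomial with some $x_{ij}^p$. An element of $S$ of this form belongs to the monomial ideal $\mathfrak n^{[p]}$.

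The ideal $I_{r+1}$ is a quotient of a direct sum of copies of $\bigwedge^{r+1}V\otimes S$. All its weights have at least $r+1$ non-zero entries, so $I_{r+1}\subset\tau(S)$. By (b), a simple submodule of $R_p$ embeds into some $\nabla(\mu)$ with $\mu_{r+1}=0$, so it is isomorphic to $L(\mu)$. Thus $\tau(R_p)=0$, which gives $\tau(S)\subset I_{r+1}$.

The formula now follows from (a).
\end{proof}

\subsection{Counting the regular weights}
Let $\delta:=(n-1,\dots,1,0)$. A partition $\mu$ is \emph{regular} if the entries of $\mu+\delta$ are pairwise distinct modulo $p$, and \emph{singular} otherwise. Two partitions of the same size are linked exactly when these residues agree as multisets.

The regular partitions correspond bijectively to the pairs $(a,\nu)$, where
$$p>a_1>\dots>a_n\ge0\quad\text{and}\quad\nu\in\NN^n.$$
The partition $\mu(a,\nu)$ is defined by requiring $\mu(a,\nu)+\delta$ to be the decreasing rearrangement of $a+p\nu$. The rearranging permutation $v_\nu$ depends only on $\nu$. Thus, for $G=\SL_n$,
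\begin{equation}\label{eq:label}
\mu(a,\nu)=w_\nu\bullet(a-\delta),\qquad w_\nu:=v_\nu t_\nu\in W^+,\qquad a-\delta\in C_p.
\end{equation}
The partitions linked to $\mu(a,\nu)$ are the $\mu(a,\nu')$ with $|\nu'|=|\nu|$.

A partition $\mu$ has at most $b$ parts if and only if $0,1,\dots,n-b-1$ are entries of $\mu+\delta$. Hence
\begin{equation}\label{eq:rows}
\mu(a,\nu)\text{ has at most $b$ parts}\;\Leftrightarrow\;a_i=n-i\text{ and }\nu_i=0\text{ for all }i>b.
\end{equation}
We call $a$ \emph{admissible} if $a_i=n-i$ for all $i>r$. For admissible $a$ and $b\ge r$, the condition \eqref{eq:rows} involves only $\nu$.

\begin{lemma}\label{lm:poly}
Fix $\nu\in\NN^n$. If $a$ is not admissible, then $\bar E(\mu(a,\nu))=0$. Moreover, there is a polynomial $\Phi_\nu$ with rational coefficients such that, for $p\gg0$ and all admissible $a$,
$$\dim_mL(\mu(a,\nu))\cdot\dim\bar E(\mu(a,\nu))=\Phi_\nu(a_1,\dots,a_r,p).$$
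\end{lemma}

\begin{proof}
Put $j:=|\nu|$. By the linkage principle, the composition factors of $E(\mu(a,\nu))$ are among the $L(\mu(a,\nu'))$ with $|\nu'|=j$. If $a$ is not admissible, all these partitions have more than $r$ parts. Then $\tau$ is the whole module, which proves the first statement.

Let $a$ be admissible and $\lambda:=a-\delta$. We define the finite sets
$$
F_j:=\{w_{\nu'}\mid|\nu'|=j\},\qquad
F'_j:=\{w_{\nu'}\mid|\nu'|=j,\ \nu'_i\neq0\text{ for some }i>r\},
$$
and the $\SL_n$-modules
$$
N_p:=\bigoplus_{|\nu'|=j-1}E_{F_{j-1}}(w_{\nu'})\otimes V^{(1)},\qquad
M_p:=\frac{E_{F_j}(w_\nu)}{\tr\big(N_p,E_{F_j}(w_\nu)\big)+\tau_{F'_j}\big(E_{F_j}(w_\nu)\big)},
$$
with $N_p=0$ for $j=0$. They do not depend on $a$, and the family $(M_p)$ is uniform by Lemma \ref{lm:unif}. We claim that
$$T_\lambda M_p\cong\bar E(\mu(a,\nu)).$$
Indeed, by (c), \eqref{eq:label} and Lemma \ref{lm:transl}, the functor $T_\lambda$ identifies $\Rep_{p,F_j}$ with the polynomial modules in the linkage class of $\mu(a,\nu)$. Under this identification:
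\begin{itemize}
\item $E_{F_j}(w_\nu)$ corresponds to $E(\mu(a,\nu))$.
\item $\tau_{F'_j}$ corresponds to $\tau$, by \eqref{eq:rows}.
\item $N_p$ corresponds to the sum of the modules $E(\mu(a,\nu'))\otimes V^{(1)}$, for $|\nu'|=j-1$. Tensoring by $V^{(1)}$ preserves the multiset of residues and raises the degree by $p$. So no other $E(\mu)\otimes V^{(1)}$ maps non-trivially to $E(\mu(a,\nu))$, and the trace of $N_p$ corresponds to $\sigma$.
\end{itemize}
This proves the claim. By Proposition \ref{prop:comp}, $\dim\bar E(\mu(a,\nu))$ is a fixed polynomial in $(a,p)$.

The same proposition, applied to $L(w_\nu\bullet0)$, gives integers $c_{\nu'}$ independent of $a$ and $p$ with
$$\ch L(\mu(a,\nu))=\sum_{|\nu'|=j}c_{\nu'}\ch\nabla(\mu(a,\nu')).$$
Only these terms occur, because the characters of the polynomial modules in a linkage class are spanned by those of the induced modules in it. All the terms have the same degree, so the identity holds for $\GL_n$.

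Finally, $\dim_m\nabla(\mu)$ is given by Weyl's polynomial for $\GL_m$ if $\mu$ has at most $m$ parts, and it vanishes otherwise. By \eqref{eq:rows}, which case occurs for $\mu(a,\nu')$ depends only on $\nu'$. Hence $\dim_mL(\mu(a,\nu))$ is also a fixed polynomial in $(a,p)$.
\end{proof}

\begin{theorem}\label{thm:det}
For the determinantal ring $R$, one has $\ehk(\mm,R_p)=e_\infty+O(1/p)$, with $e_\infty\in\QQ$.
\end{theorem}

\begin{proof}
The ring $R_p/\mm^{[p]}R_p$ vanishes in degrees larger than $mnp$. In particular, its length is $O(p^d)$.

The singular partitions contribute to \eqref{eq:sum} the dimension of the part of this ring which lies in singular linkage classes. By (b), it is at most
$$\sum_\mu\dim_m\nabla(\mu)\cdot\dim\nabla(\mu),$$
where $\mu$ runs over the singular partitions with at most $r$ parts and $|\mu|\le mnp$. For $p>n$, such a partition satisfies $\mu_i-i\equiv\mu_j-j\pmod p$ for some $i\le r$ and $j>i$, so there are $O(p^{r-1})$ of them. By Weyl's formula, each summand is $O(p^{r(m+n)-r(r+1)})=O(p^{d-r})$. The singular contribution is therefore $O(p^{d-1})$.

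A regular partition $\mu(a,\nu)$ contributes only if $|\nu|\le mn$. By Lemma \ref{lm:poly}, for $p\gg0$ the regular contribution equals
$$
\Psi(p):=\sum_{|\nu|\le mn}\;\;\sum_{p>a_1>\dots>a_r\ge n-r}\Phi_\nu(a_1,\dots,a_r,p).
$$
Summing over one variable at a time, we see that $\Psi$ is a polynomial in $p$ with rational coefficients. Its degree is at most $d$, because $0\le\Psi(p)=O(p^d)$. Let $e_\infty$ be the coefficient of $p^d$. Then $\ell(R_p/\mm^{[p]}R_p)=e_\infty p^d+O(p^{d-1})$, and Proposition \ref{prop:first} applies.
\end{proof}

\begin{example}
Let $m=n=2$ and $r=1$, so the admissible vectors are $(a,0)$, with $0<a<p$. The non-zero regular terms of \eqref{eq:sum} are the following:
$$
\begin{array}{c|ccc}
\nu&(0,0)&(1,0)&(0,1)\\ \hline
\dim L&a&2a&p-a\\
\dim\bar E&a&p-a&p+a
\end{array}
$$
Thus $e_\infty=\int_0^1\big(z^2+(1-z)(1+3z)\big)\,dz=4/3$, the known value for the cone over $\mathbb P^1\times\mathbb P^1$.
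\end{example}

\appendix

\section{About the first Frobenius power}\label{sct:first}

Estimates of the following kind are known (cf. \cite{tri2,smi}). We include a proof of the form that we need. It is the discriminant argument of Hochster and Huneke, as used in \cite{tuc}, with constants chosen over $\ZZ$.

\begin{proposition}\label{prop:first}
Let $R$ be a finitely generated, positively graded, flat $\ZZ$-algebra, equal to $\ZZ$ in degree zero, whose geometric fibres are domains of dimension $d\ge1$. Let $I$ be a proper homogeneous ideal of finite colength in $R\otimes\QQ$. Then
$$\ehk(I,R_p)=p^{-d}\,\ell(R_p/I^{[p]}R_p)+O(1/p).$$
\end{proposition}

\begin{proof}
After inverting an integer $N$, the ring $R$ is generated by $g$ elements as a module over a graded polynomial subring $A=\ZZ[1/N][x_1,\dots,x_d]$, and $x_i^a\in I$ for some $a$ and all $i$. Choose $b_1,\dots,b_h\in R$ which form a basis of the extension of fraction fields, and let $0\ne c\in A$ be their discriminant. For $p\gg0$, the $b_i$ remain a basis modulo $p$ and $c$ remains non-zero. In particular, the fraction field of $R_p$ is separable over that of $A_p$.

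Put $I_q:=I^{[q]}R_p$. By replacing $c$ with its leading monomial, we obtain
\begin{equation}\label{eq:c}
\ell\big(R_p/(I_q,c)\big)\le g\cdot\ell\big(A_p/(x_1^{aq},\dots,x_d^{aq},c)\big)\le Kq^{d-1},
\end{equation}
where $K:=g\,a^{d-1}\deg c$ is independent of $p$ and $q$.

By separability, the natural map
$$\iota:A_p^{1/p}\otimes_{A_p}R_p\cong R_p^{\oplus p^d}\longrightarrow R_p^{1/p}$$
is injective, and the $b_i$ also form a basis of the extension of fraction fields of $A_p^{1/p}\subset R_p^{1/p}$, with the same discriminant. Since $A_p^{1/p}$ is normal, $cR_p^{1/p}$ is contained in the image of $\iota$. So multiplication by $c$ defines a map $\iota'$ in the opposite direction, and the cokernels of both $\iota$ and $\iota'$ are annihilated by $c$.

We tensor these two maps by $R_p/I_q$, and write $\ell_q:=\ell(R_p/I_q)$. This gives
$$
\ell_{pq}\le p^d\ell_q+\ell\big(R_p/(I_{pq},c^p)\big),\qquad
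p^d\ell_q\le\ell_{pq}+p^d\,\ell\big(R_p/(I_q,c)\big).
$$
We have $\ell(R_p/(I_{pq},c^p))\le p\,\ell(R_p/(I_{pq},c))$. By \eqref{eq:c}, both error terms are therefore at most $Kp^dq^{d-1}$, so
$$\Big|\frac{\ell_{pq}}{(pq)^d}-\frac{\ell_q}{q^d}\Big|\le\frac Kq.$$
Summation over $q=p,p^2,\dots$ yields $|\ehk(I,R_p)-\ell_p/p^d|\le2K/p$.
\end{proof}

\section{About translation functors and the affine Grassmannian}\label{sct:rep}

We keep the notation of Section \ref{sct:comp}. Let $Q\subset X$ be the root lattice and $W_{\rm aff}:=Q\rtimes W$. A \emph{linkage class} is an orbit of $W_{\rm aff}$ on $X$ for the dot action. We use the same term for the category of modules whose composition factors have their highest weights in this orbit. Every $G_k$-module is the direct sum of its components in the various classes \cite[II.7.3]{jan}.

\begin{lemma}\label{lm:transl}
Let $p$ be larger than the Coxeter number and than $|X/Q|$. For every $\lambda\in C_p$ there is an exact functor $T_\lambda$ from $\Rep_p$ to $G_k$-modules with the following properties, where $w\in W^+$ and $\omega$ is dominant:
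\begin{enumerate}
\item[(i)] $T_\lambda$ is an equivalence from the linkage class of $w\bullet0$ to that of $w\bullet\lambda$;
\item[(ii)] $T_\lambda L(w\bullet0)\cong L(w\bullet\lambda)$ and $T_\lambda\nabla(w\bullet0)\cong\nabla(w\bullet\lambda)$;
\item[(iii)] tensoring by $\nabla(\omega)^{(1)}$ sends the class of any weight $\mu$ to that of $\mu+p\omega$, and
$$T_\lambda\big(M\otimes\nabla(\omega)^{(1)}\big)\cong T_\lambda M\otimes\nabla(\omega)^{(1)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W_{\rm ext}=W_{\rm aff}\rtimes\Omega$, where $\Omega\cong X/Q$ is the stabilizer of the fundamental alcove. The weights $\gamma\bullet0$, $\gamma\in\Omega$, are distinct modulo $Q$, and $\Rep_p$ is the direct sum of their linkage classes. On the class of $\gamma\bullet0$, we define $T_\lambda$ to be Jantzen's translation functor $T_{\gamma\bullet0}^{\gamma\bullet\lambda}$. Then (i) and (ii) are \cite[II.7.9, II.7.11, II.7.15]{jan}.

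The weights of $\nabla(\omega)$ lie in $\omega+Q$, so the first part of (iii) follows from Steinberg's tensor product theorem. The induced map on the set of linkage classes is bijective. Hence tensoring by $\nabla(\omega)^{(1)}$ intertwines the projections onto corresponding classes.

By definition, $T_{\gamma\bullet0}^{\gamma\bullet\lambda}$ tensors by $L(\lambda_+)$ and projects onto the class of $\gamma\bullet\lambda$, where $\lambda_+$ is the dominant $W$-conjugate of $\gamma\bullet\lambda-\gamma\bullet0$. This difference is conjugate to $\lambda$, so $\lambda_+$ is independent of $\gamma$. If $t_\omega\gamma\in W_{\rm aff}\gamma'$, then tensoring by $\nabla(\omega)^{(1)}$ sends the classes of $\gamma\bullet0$ and $\gamma\bullet\lambda$ to those of $\gamma'\bullet0$ and $\gamma'\bullet\lambda$, respectively. The second part of (iii) follows.
\end{proof}

Let $\Gr$ be the affine Grassmannian of the complex Langlands dual group of $G$. Its Iwahori orbits are affine spaces, labelled by $W^+$. For a ring $A$, let $\mathcal D(A)$ be the bounded derived category of sheaves of $A$-modules on $\Gr$ which are constructible along these orbits and supported on finitely many of them. For a field $A$, let $\Perv(A)\subset\mathcal D(A)$ be the category of perverse sheaves, with simple objects $\IC_w$ and costandard objects $\nabla_w$.

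For dominant $\omega$, let $\mathcal S_\omega$ be the simple spherical perverse sheaf which corresponds to $L(\omega)$ under the geometric Satake equivalence. Convolution with it defines a functor $\cA\mapsto\cA\star\mathcal S_\omega$ on $\Perv(A)$.

\begin{theorem}[conjectured in \cite{fm}, proved in \cite{br}]\label{thm:fm}
For all sufficiently large $p$, there is an equivalence of abelian categories ${\rm FM}:\Perv(k)\to\Rep_p$ such that
$$
{\rm FM}(\IC_w)\cong L(w\bullet0),\qquad
{\rm FM}(\nabla_w)\cong\nabla(w\bullet0),\qquad
{\rm FM}(\cA\star\mathcal S_\omega)\cong{\rm FM}(\cA)\otimes L(\omega)^{(1)}.
$$
\end{theorem}

We have stated the theorem for the classical topology. The passage between this setting and that of \'etale sheaves is standard (cf. \cite[\S6.1]{bbd}).

The groups of morphisms in $\mathcal D(\ZZ)$ are finitely generated, and $\mathrm R\!\Hom$ commutes with derived extension of scalars. The categories $\mathcal D(\ZZ)$ and $\mathcal D(\QQ)$ are both generated by the extensions by zero of the constant sheaves on the orbits. Hence $\mathcal D(\ZZ)\otimes\QQ\to\mathcal D(\QQ)$ is an equivalence.

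Thus every $\cA\in\Perv(\QQ)$ has a model $\cA_\ZZ\in\mathcal D(\ZZ)$, and two models become isomorphic after inverting an integer. For $p\gg0$, the stalks and the costalks of $\cA_\ZZ\otimes^Lk$ have the same Betti numbers as those of $\cA$, so this complex is perverse. We define
$$\cA_p:={\rm FM}(\cA_\ZZ\otimes^Lk).$$
In the same way, any morphism in $\Perv(\QQ)$ can be reduced modulo all large primes.

\begin{lemma}\label{lm:red}
For fixed objects and morphisms of $\Perv(\QQ)$, the following hold for $p\gg0$:
\begin{enumerate}
\item[(i)] A basis of $\Hom(\cA,\cB)$ reduces to a basis of $\Hom(\cA_p,\cB_p)$, and the spaces $\Ext^1(\cA,\cB)$ and $\Ext^1(\cA_p,\cB_p)$ have the same dimension.
\item[(ii)] A short exact sequence reduces to a short exact sequence. Consequently, the reduction commutes with direct sums, kernels, images and cokernels.
\item[(iii)] $(\IC_w)_p\cong L(w\bullet0)$, $(\nabla_w)_p\cong\nabla(w\bullet0)$, and $(\cA\star\mathcal S_\omega)_p\cong\cA_p\otimes\nabla(\omega)^{(1)}$.
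\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cohomology of $\mathrm R\!\Hom(\cA_\ZZ,\cB_\ZZ)$ has no $p$-torsion for $p\gg0$. Moreover, $\Hom$ and $\Ext^1$ between perverse sheaves can be computed in the derived category.

(ii) The cone of a model of $\cA\to\cB$ is a model of $\cB/\cA$. After reduction, we obtain a distinguished triangle whose terms are perverse, that is, a short exact sequence.

(iii) The sheaf $\IC_w$ is characterized by its support, its restriction to the open orbit, and the vanishing of certain stalks and costalks. These conditions persist for $p\gg0$. The same applies to $\nabla_w$ and to $\mathcal S_\omega$, for which we choose a spherical model. Convolution commutes with extension of scalars. Finally, $L(\omega)=\nabla(\omega)$ as soon as $\omega\in C_p$. The statement now follows from Theorem \ref{thm:fm}.
\end{proof}

\end{document}
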